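# The $(p,t,a)$-inertial groups as finite monodromy groups over a prescribed global field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Philip has shown that every $(p,t,a)$-inertial group is the finite monodromy group of an abelian variety of dimension $t+a$ over some number field. We fix the global field $K$, the place and the local extension in advance. The obvious local conditions then suffice to realize the group over $K$, in dimension $t+2a$ for $p$ odd and $4t+8a$ for $p=2$. We reach the dimension $t+a$, with prescribed representations, when wild inertia is abelian. For $p$ odd we also reach it when $2a<p(p-1)$, when the local Galois group is supersolvable, and whenever $K$ is a function field.

## 1. Introduction

**1.1.1.** Grothendieck attached to an abelian variety, at each finite place, a finite quotient of inertia which vanishes exactly when the reduction is semi-stable [SGA7, IX]. Silverberg and Zarhin [SZ98, SZ05] showed that this finite monodromy group is *$(p,t,a)$-inertial*. Here $p$ is the residue characteristic and $t,a$ are the potential toric and abelian ranks. This means that the group has the form $P\rtimes\mathbf Z/n$, with $P$ a $p$-group and $p\nmid n$, and embeds in $\mathrm{GL}_t(\mathbf Z)\times\mathrm{Sp}_{2a}(\mathbf Q_\ell)$ for all $\ell\ne p$. The first projection is independent of $\ell$, and the second has integral characteristic polynomials independent of $\ell$.

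After work on surfaces in [SZ05, CM13], Philip proved the converse in [Ph25]; see also the survey [Ph26]. He builds an abelian variety over a $p$-adic field and then passes to a number field, over which the theorem gives no control. Volkov [Vo05] works over the fixed local field $\mathbf Q_p$, in the tame case. Her results cannot be carried over to $\mathbf Q$ by a unirationality argument, since the moduli space $\mathcal A_g$ is of general type for $g\geq7$.

In this text $K$ is a given global field, $v$ is a given place of residue characteristic $p$, and $F=K_v$. We write $\Gamma_K\supset\Gamma_F\supset I_F\supset P_F$ for the absolute Galois groups, the inertia group and the wild inertia group. Apart from Tate modules, all representations have open kernel.

**Definition 1.1.** An *inertial character* of $F$ is a rational-valued character $\chi$ of $I_F$ which is invariant under conjugation by $\Gamma_F$. We put $P_\chi=P_F/(P_F\cap\ker\chi)$. A pair $(\tau,\chi)$ of inertial characters is *admissible of ranks $(t,a)$* if

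- $\tau$ is afforded by the restriction of a representation $\Gamma_F\to\mathrm{GL}_t(\mathbf Q)$;
- $\chi$ is afforded by a representation $I_F\to \mathrm{Sp}_{2a}(\mathbf C)$.

The *group* of the pair is $G=I_F/(\ker\tau\cap\ker\chi)$.

Let $A$ be an abelian variety over $F$ or $K$. Its semi-stable reduction over a finite Galois extension of $F$ has a toric part and an abelian part. Inertia acts on the character group of the first and on the Tate module of the second. The characters $(\tau_A,\chi_A)$ of these actions form the *type* of $A$. The type is admissible, and its group is the finite monodromy group of $A$ ([SGA7, IX, §4], [SZ98, Theorem 5.2]).

**1.1.2.** Our first result holds for all admissible pairs.

**Theorem 1.2.** *Let $G$ be the group of an admissible pair of ranks $(t,a)$. There is an abelian variety over $K$ whose finite monodromy group at $v$ is $G$, as a quotient of $I_F$. Its ranks are $(t,2a)$ if $p$ is odd, and $(4t,8a)$ if $p=2$.*

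For comparison, the Weil restriction of an elliptic curve along an extension realizing $G$ has dimension at least $|G|$, which can be exponential in $t+a$. Our second result gives the exact dimension and the representations.

**Theorem 1.3.** *An admissible pair $(\tau,\chi)$, of ranks $(t,a)$ and group $G$, is the type of an abelian variety of dimension $t+a$ over $K$ in each of the following cases.*

*For $p$ odd:*

- *(a) $K$ is a function field;*
- *(b) $2a<p(p-1)$;*
- *(c) $P_\chi$ is abelian, or has a $\Gamma_F$-stable series with quotients of order $p$;*
- *(d) $K$ is a number field containing $\mu_p$, and the image of $\Gamma_F$ in $\operatorname{Aut}P_\chi$ has order prime to $p-1$.*

*For $p=2$:*

- *(e) the Sylow $2$-subgroup of $G$ is abelian;*
- *(f) $G$ is a $2$-group, the map $I_F\to G$ extends to $\Gamma_F$, and $\mu_3\subset F$.*

Both theorems apply to the type of any abelian variety over $K_v$, so they are local–global principles. In the language of [Ph25] they give the following.

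**Corollary 1.4.** *Let $p$ be odd and let $G$ be the Galois group of a totally ramified extension of $K_v$. Assume that $G$ is supersolvable, or that the residue field of $v$ is $\mathbf F_p$, or that $K$ is a function field. Then $G$ is $(p,t,a)$-inertial if and only if it is the finite monodromy group at $v$ of an abelian variety over $K$ of ranks $(t,a)$.*

**Corollary 1.5.** *A $(p,t,a)$-inertial group with cyclic Sylow $p$-subgroup is a finite monodromy group in dimension $t+a$ over every number field, at every place above $p$.*

For $p$ odd, one would like every admissible pair to be a type over $K$. We prove this for function fields. For number fields we neither prove nor disprove it; the remaining case is isolated in 4.4.2. For $p=2$ it is false, already locally (Example 4.7).

**1.1.3.** Section 2 reduces inertial characters, in the manner of Clifford and Roquette [Ro58], to those on which wild inertia is close to a Heisenberg group. Section 3 solves the Grunwald problem for these groups. That problem can fail at wild places [DLN17]. Demeio [De26] shows that for solvable groups the Brauer–Manin obstruction is the only one. We need the absence of any obstruction, and give a direct proof using Neukirch's device of two auxiliary primes [Ne79].

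Section 4 builds the abelian varieties from superelliptic curves, twists and Weil restrictions. Twists were used for this purpose in [SZ05, Ph22]. We do not use the theorem of [Ph25].

## 2. Inertial characters

We first reduce to characters which are isotypic over $\mathbf Q$ on all stable subgroups. We then describe these characters explicitly.

### 2.1. Reduced characters

Let $E/F$ be finite and separable, and let $\chi'\neq0$ be an inertial character of $E$. Put
$$\operatorname{Ind}_{E/F}\chi'=\sum_{\gamma\in\Gamma_F/I_F\Gamma_E}{}^\gamma\big(\operatorname{Ind}_{I_E}^{I_F}\chi'\big).$$
By Mackey's formula, this is the effect on inertia of induction from $\Gamma_E$ to $\Gamma_F$. Its kernel is the intersection of the $\Gamma_F$-conjugates of $\ker\chi'$, so it depends only on $\ker\chi'$.

We call $\chi$ *reduced* if, for every $\Gamma_F$-stable subgroup $N$ of $I_F/\ker\chi$, the irreducible constituents of $\chi|_N$ are Galois conjugate over $\mathbf Q$. These constituents are then faithful. In particular such an $N$ is cyclic if it is abelian.

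**Lemma 2.1.** *Every inertial character $\chi$ is a sum of characters $\operatorname{Ind}_{E/F}\chi'$, where $\chi'$ is a reduced summand of $\chi|_{I_E}$. If $\chi$ is symplectic, or is afforded by a $\mathbf Q$-representation, then so are the $\chi'$.*

*Proof.* Let $W$ afford $\chi$, and suppose that the condition fails for $N$. Write $W=\bigoplus eW$, where $e$ runs over the primitive central idempotents of $\mathbf Q[N]$. At least two summands are nonzero.

Let $\Gamma_E$ be the stabilizer of $e$. The character $\chi_e(x)=\chi(xe)$ of $I_E$ on $eW$ is rational-valued and $\Gamma_E$-invariant. Moreover $\chi$ is the sum of the $\operatorname{Ind}_{E/F}\chi_e$ over the $\Gamma_F$-orbits of idempotents.

Each $e$ is rational and fixed by the involution $g\mapsto g^{-1}$. So the decomposition respects any $\mathbf Q$-structure and is orthogonal for any invariant bilinear form. We conclude by induction on the degree. ∎

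### 2.2. The image of wild inertia

**2.2.1.** The tame quotient $\Gamma_F/P_F$ has $p$-cohomological dimension one. We may therefore write $\Gamma_F=P_F\rtimes T$ [Se, I, §3.4]. The group $T_0=T\cap I_F$ is procyclic of order prime to $p$. Every finite quotient of $T$ is a quotient of one of the form
$$\overline T=\mathbf Z/n\rtimes\mathbf Z/r,$$
where $\mathbf Z/n$ is the image of $T_0$. These groups have a normal $p$-complement.

**Definition 2.2.** A finite $p$-group $\Pi$ with an action of $T$ is *anisotropic* if $\Pi=ZH$, where:

- $Z$ is the center of $\Pi$ and is cyclic, $H$ is $T$-stable, and $Y=Z\cap H$ has order $p$;
- $V=H/Y$ is elementary abelian, and no nonzero $T$-stable subspace is isotropic for the commutator pairing $\langle\,,\rangle\colon V\times V\to Y$;
- $H$ has exponent $p$ if $p$ is odd, and $|Z|\le4$ if $p=2$.

We write $|V|=q^2$, allowing $V=0$. We denote by $\omega\colon T\to\mathbf F_p^\times$ the action on $Y$.

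Every stable subspace of $V$ is nondegenerate. Hence $V$ is an orthogonal sum of simple modules of dimension at least two. If a finite group $\Delta$ has a normal $p$-complement $\Delta'$, and $U$ is a simple $\mathbf F_p[\Delta]$-module of dimension at least two, then $U^{\Delta'}=0$. Therefore
$$H^1(\Delta,U)=0.\tag{2.1}$$

**2.2.2.** Let $\overline P\ne1$ be a finite $\Gamma_F$-equivariant quotient of $P_F$ whose $\Gamma_F$-stable abelian subgroups are all cyclic. Let $T_c$ be the centralizer of $\overline P$ in $T_0$.

By a theorem of P. Hall ([Go, Theorem 5.4.9], [Hu, III.13.10]), $\overline P$ is a central product $H_0\circ R$, with $H_0$ extraspecial or of order $p$. For $p$ odd, $R$ is cyclic and $H_0$ has exponent $p$. For $p=2$, the group $R$ is cyclic, or is dihedral, semidihedral or quaternion of order at least $16$.

In all cases the faithful irreducible characters of $\overline P$ form one Galois orbit $\Omega$. Write $|H_0|=pq_0^2$. The sum $\deg\Omega$ of their degrees is $q_0\varphi(|R|)$ if $R$ is cyclic, and $q_0|R|/4$ otherwise.

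**Lemma 2.3.** *(i) Let $p$ be odd. Then $\overline P=ZH$ is anisotropic. There is a $\mathbf Q$-representation $\Lambda'$ of $H\rtimes T$, trivial on $T_c$, whose restriction to $H$ is the sum of the faithful irreducible characters. The induced representation $\Lambda$ of $\overline P\rtimes T$ restricts to $\sum_{\alpha\in\Omega}\alpha$ on $\overline P$.*

*(ii) Let $p=2$. There are a $T$-stable anisotropic subgroup $\Pi\subset\overline P$ and a $\mathbf Q$-representation $\Lambda'$ of $\Pi\rtimes T$ with the following property. The induced representation $\Lambda$ of $\overline P\rtimes T$ is faithful on $\overline P$, trivial on $T_c$, and of degree at most $2\deg\Omega$.*

*Proof.* (i) The subgroup $H=H_0$ is the set of elements killed by $p$, so it is stable. A nonzero stable isotropic subspace of $V$ would have a noncyclic stable abelian preimage in $H$. Thus $\overline P$ is anisotropic.

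The representation $\Lambda'$ is a form of the Weil representation, which we recall. The law $x+y=xy[y,x]^{1/2}$ makes $H$ an $\mathbf F_p[\overline T]$-module, an extension of $V$ by $Y$. It splits by (2.1), since $\operatorname{Hom}(V,Y)\simeq V$. So $H$ has an involution which commutes with $T$, fixes $Y$ and is $-1$ on $V$.

In the Schrödinger representation $W=\mathbf Q(\zeta_p)^q$ of $H$, this involution is implemented by $f(x)\mapsto f(-x)$. Its eigenspaces $W^\pm$ have dimensions $(q\pm1)/2$. Each $s\in T$ is implemented by a semilinear automorphism of $W$, unique up to a scalar. This automorphism preserves $W^+$ and $W^-$, because their dimensions differ.

Normalize it to fix a chosen basis of the line $\det W^+\otimes(\det W^-)^{-1}$. Scalars act on this line with weight one, so the normalization exists, is unique, and is multiplicative in $s$. This defines $\Lambda'$. The last assertion follows from Frobenius reciprocity.

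(ii) If $R$ is cyclic of order at least $4$, let $\Pi=H_0\circ\mu_4$ be the set of elements killed by $4$. If $R$ is not cyclic, take the same set inside the centralizer of the Frattini subgroup of $\overline P$.

If $|R|=2$ and $\overline P$ is anisotropic, take $\Pi=\overline P$. If $|R|=2$ and it is not, then $\overline P$ has a stable cyclic subgroup of order $4$, and we take its centralizer, which has index two.

In all cases $[\overline P,\Pi]$ lies in the central subgroup $Y$ of order two. Suppose that the center $Z$ of $\Pi$ has order $4$. The preimage of a stable isotropic subspace of $\Pi/Z$ is then a stable abelian group of exponent $4$. It is cyclic, so it equals $Z$. By (2.1), $Z/Y$ has a stable complement $H/Y$ in $\Pi/Y$. Thus $\Pi$ is anisotropic.

The group $\mu_4\circ H\supset\Pi$ is the Pauli group, acting on $\mathbf Q(i)^q$. If $|Z|=2$, we let $T$ fix $\mu_4$. The complex Clifford group is finite and induces every automorphism of the Pauli group fixing $\mu_4$ [NRS01, §6]. Its usual generators are defined over $\mathbf Q(i)$ once the Hadamard matrix is normalized by $1/(1+i)$.

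Adding complex conjugation, we obtain a finite subgroup of $\mathrm{GL}_{2q}(\mathbf Q)$ which is an extension of $\operatorname{Aut}(\mu_4\circ H)$ by $\mu_4$. The action of $T$ lifts to this subgroup, since $\operatorname{cd}_2T=1$. This defines $\Lambda'$.

The group $T_c$ maps into $\mu_4$ and has odd order, so it acts trivially. The central involution of $\overline P$ acts by $-1$, so $\Lambda$ is faithful on $\overline P$. Finally, the degree of $\Lambda$ is $q_0|R|/2$ if $|R|\ge4$, and $2q_0$ if $|R|=2$. ∎

**2.2.3.** The members of $\Omega$ have a common stabilizer $I_1$ in $I_F$. Put $d=[I_F:I_1]$. For $p$ odd, $I_1$ is the kernel of $\omega$ on $I_F$. For $p=2$ we have $d=1$, since $|\Omega|$ is a power of $2$ and all orbits have the same odd size.

For $p\nmid m$, let $\phi_m$ be the sum of the characters of order $m$ of $I_1/P_F$, extended by zero to $I_F$. Let $\theta_m$ be the sum of the characters of order $m$ of $I_F/P_F$. We use the same letter for a representation and for its character on inertia.

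**Lemma 2.4.** *Let $\Lambda$ be a rational-valued character of $I_F$ which restricts to $\sum_{\alpha\in\Omega}\alpha$ on $P_F$. Let $\chi$ be a rational-valued character of $I_F$ whose constituents on $P_F$ lie in $\Omega$. Then $\chi$ vanishes outside $I_1$, and $\chi=\sum_m r_m\Lambda\phi_m$ with integers $r_m\ge0$.*

*Proof.* An element outside $I_1$ permutes the $P_F$-isotypic components without fixing any, so its trace is zero.

Write $\Lambda|_{I_1}=\sum\hat\alpha$, with $\hat\alpha$ extending $\alpha$. By Gallagher's theorem [Is, 6.17], we have $\chi|_{I_1}=\sum\hat\alpha\nu_\alpha$ for unique characters $\nu_\alpha$ of $I_1/P_F$. Rationality gives ${}^\sigma\nu_\alpha=\nu_{{}^\sigma\alpha}$ for all $\sigma\in\Gamma_{\mathbf Q}$.

The values of $\alpha$ and of $\nu_\alpha$ lie in cyclotomic fields of coprime conductors. Hence $\nu_\alpha$ is rational-valued and independent of $\alpha$. It is therefore a sum of characters $\phi_m$. ∎

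A normal subgroup of $\overline P\rtimes T_0$ meeting $\overline P$ trivially lies in $T_c$. So, if $\Lambda$ has its $\overline P$-constituents in $\Omega$ and is trivial on $T_c$, then in $\overline P\rtimes T_0$ we have
$$\ker(\Lambda\phi_m)=T_c\cap T_0^{dm}.\tag{2.2}$$

## 3. Extending local representations

The goal of this section is Theorem 3.5, which extends the representations of Section 2 to $\Gamma_K$. The main step is weak approximation for anisotropic groups.

### 3.1. Abelian coefficients

**Lemma 3.1.** *Let $M$ be a finite $\ell$-primary $\Gamma_K$-module and $\Sigma$ a finite set of finite places. Consider the map $\operatorname{res}\colon H^1(K,M)\to\prod_{u\in\Sigma}H^1(K_u,M)$.*

*(i) If $\ell=\operatorname{char}K$, then $\operatorname{res}$ is onto and $H^2(K,M)=0$.*

*(ii) Otherwise, let $\Delta_M$ be the image of $\Gamma_K$ in the automorphism group of the Cartier dual $M^*$. The image of $\operatorname{res}$ is the annihilator of the classes of $H^1(K,M^*)$ which vanish outside $\Sigma$, and these classes come from $H^1(\Delta_M,M^*)$. The map is onto if the decomposition groups in $\Delta_M$ of the places of $\Sigma$ are cyclic. If $\Delta_M$ is cyclic, an everywhere locally trivial class of $H^2(K,M)$ is zero.*

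*Proof.* Part (i) and the description of the image are standard [NSW, §§6.1, 9.2]. By Chebotarev's theorem, a class vanishing outside $\Sigma$ comes from $\Delta_M$ and vanishes on all its cyclic subgroups. This gives the surjectivity. With Poitou–Tate duality it also gives the last assertion. ∎

### 3.2. Anisotropic coefficients

**3.2.1.** Let $\Pi=ZH$ be anisotropic, and let $\Gamma_K$ act on it through a surjection $\Gamma_K\to\overline T$. In the next two lemmas $K$ is a number field.

Let $K_1$ be the field cut out by $\overline T$ and $\mu_{|Z|}$. The group $\Delta=\operatorname{Gal}(K_1/K)$ has a normal $p$-complement. Let $U$ be a simple summand of $V$, and identify $Y$ and $\mu_p$ with $\mathbf F_p$ as groups.

Over $K$ and over its completions, the preimage of $U$ in $H$ gives an obstruction map $\partial\colon H^1(U)\to H^2(Y)$. It vanishes on unramified classes at places unramified in $K_1$. By a formula of Zarhin (see [PR11, §2]),
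$$\partial(x+x')=\partial x+\partial x'\pm x\cup x'.\tag{3.1}$$

**Lemma 3.2.** *Let $p$ be odd and let $\Delta_0$ be a proper normal subgroup of $\Delta$. There are $e\in U$ and $\delta\notin\Delta_0$ with $\langle\delta e,e\rangle\ne0$.*

*Proof.* Suppose not, and write $\dagger$ for the adjoint. Every $\delta\notin\Delta_0$ is then self-adjoint, so $\delta^2=\omega(\delta)$ on $U$. Fix one such $\delta$. For $g\in\Delta_0$, the self-adjointness of $\delta g$ gives $g^\dagger=\delta g\delta^{-1}$. So $\dagger$ is both an automorphism and an anti-automorphism of the algebra $\mathcal R\subset\operatorname{End}U$ spanned by $\Delta_0$. Hence $\mathcal R$ is commutative.

Let $U_0$ be any simple $\mathcal R$-submodule. It is generated by each of its nonzero vectors, so it is orthogonal to $\delta'U_0$ for all $\delta'\notin\Delta_0$. Since its conjugates span $U$, it is nondegenerate.

Its annihilator $\mathfrak m$ is therefore $\dagger$-stable. Moreover $\dagger$ is nontrivial on the field $\mathcal R/\mathfrak m$, since otherwise $U_0$ would be isotropic. By surjectivity of the norm, choose $c\in\mathcal R/\mathfrak m$ with $cc^\dagger\omega(\delta)=1$. Then $c\delta$ is an involution of $U[\mathfrak m]$.

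An eigenvector of $c\delta$ generates a simple $\mathcal R$-submodule stable under $\delta$. By the second paragraph this submodule is both isotropic and nondegenerate, a contradiction. ∎

**Lemma 3.3.** *Let $S$ be a finite set of places containing those which are archimedean, lie above $p$, or ramify in $K_1$. Let $x_u\in H^1(K_u,U)$ for $u\in S$. If $Y\simeq\mu_p$, assume that $\sum_{u\in S}\operatorname{inv}_u\partial x_u=0$. Then there is $x\in H^1(K,U)$ with components $x_u$ such that $\partial x$ vanishes outside $S$.*

*Proof.* By (2.1), restriction to $K_1$ is injective on $H^1(K,U)$ and on $H^1(K,U^*)$. We view classes as homomorphisms on $\Gamma_{K_1}$.

Only finitely many classes are unramified outside $S$. Enlarge $S$, with $x_u=0$ at the new places, so that no nonzero class of $H^1(K,U)$ is unramified outside $S$ and trivial on $S$.

Let $\epsilon$ be the mod $p$ cyclotomic character divided by $\omega$. Choose $e\neq0$ in $U$. If $\epsilon\ne1$, take it from Lemma 3.2 with $\Delta_0=\ker\epsilon$.

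*Auxiliary places.* Let $N/K_1$ be the maximal abelian extension of exponent $p$ unramified outside $S$. Let $\mathcal H\subset H^1(K,U^*)$ be the group of classes unramified outside $S$. Since $U^*$ is simple, a nonzero $y\in\mathcal H$ maps $\Gamma_{K_1}$ onto $U^*$. So $y\mapsto y(\cdot)(e)$ embeds $\mathcal H$ in the dual of $\operatorname{Gal}(N/K_1)$. There is thus $\sigma_0\in\operatorname{Gal}(N/K_1)$ with
$$y(\sigma_0)(e)=-\sum_{u\in S}(x_u,y)_u\qquad(y\in\mathcal H),\tag{3.2}$$
where $(\,,)_u$ is the local Tate pairing.

Call a place $w$ of $K_1$ *auxiliary* if it lies over a split place of $K$ outside $S$ and has Frobenius $\sigma_0$ in $N$. Choose a Frobenius lift $\sigma_w$ and a tame inertia generator $\iota_w$, normalized so that
$$(x,y)_w=y(\sigma_w)(x(\iota_w))-y(\iota_w)(x(\sigma_w)).$$
For $p=2$ we use this formula only when $y$ is unramified.

By (3.2) and the Poitou–Tate sequence, there is $x^w\in H^1(K,U)$ with components $x_u$ on $S$ and with $x^w(\iota_w)=e$. By our enlargement of $S$, there is also $y^w\in H^1(K,U^*)$ with $y^w(\iota_w)=\langle\cdot,e\rangle$. Both can be taken unramified outside $S$ and the place below $w$.

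If $\epsilon=1$, the reciprocity law for $\operatorname{Br}K$ shows that $\partial x^w$ vanishes at the place below $w$ as well. So $x=x^w$ works. From now on $\epsilon\ne1$, and so $p$ is odd.

*Reciprocity.* Define characters of $\Gamma_{K_1}$ by $\lambda_w=\langle x^w(\cdot),e\rangle$ and $\lambda^*_w=y^w(\cdot)(e)$. Put $\kappa_w=\sum_{u\in S}(x_u,y^w)_u$. Let $w'$ be an auxiliary place which equals $w$ or lies over another place of $K$. Reciprocity for $x^{w'}\cup y^w$ gives
$$\lambda_{w'}(\sigma_w)=\kappa_w+\lambda^*_w(\sigma_{w'}).\tag{3.3}$$

On the conjugate $\delta\iota_w\delta^{-1}$, the character $\lambda_w$ takes the value $c(\delta)=\langle\delta e,e\rangle$, and $\lambda^*_w$ takes the value $-\epsilon(\delta)c(\delta)$. The support of $c$ is stable under inversion and is not contained in $\ker\epsilon$. There are therefore two cases.

1. The functions $c$ and $\epsilon c$ are linearly independent.
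2. We have $\epsilon c=-c$. Then $\lambda^*_w-\lambda_w$ factors through $\operatorname{Gal}(N/K_1)$. Its value at $\sigma_0$ is $-\kappa_w$, by (3.3) with $w'=w$. Hence (3.3) becomes $\lambda_{w'}(\sigma_w)=\lambda_w(\sigma_{w'})$.

*Choice of two places.* We choose auxiliary places $w_1,\dots,w_{p+1}$ successively, over distinct places of $K$. Writing $s_i=\lambda_{w_i}(\sigma_{w_i})$, we require
$$\lambda_{w_i}(\sigma_{w_j})=\lambda_{w_j}(\sigma_{w_i})=-s_i\qquad(i<j).$$
In case 2, this prescribes the values at $\sigma_{w_j}$ of the $\lambda_{w_i}$. In case 1, by (3.3), it prescribes those of the $\lambda_{w_i}$ and the $\lambda^*_{w_i}$. In both cases, the ramification of these characters shows that they are linearly independent modulo the characters of $\operatorname{Gal}(N/K_1)$. So Chebotarev's theorem provides $w_j$.

There are $i<j$ with $s_i=s_j$. Put $x=(x^{w_i}+x^{w_j})/2$. For $w\in\{w_i,w_j\}$ we have $x(\iota_w)=e/2$ and $\langle x(\sigma_w),e\rangle=0$. The image of the decomposition group is thus isotropic. Its preimage in $H$ is elementary abelian, so $x$ lifts at $w$. At the other places outside $S$, the class $x$ is unramified. ∎

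**3.2.2.** We return to an arbitrary global field $K$ with a place of residue characteristic $p$.

**Proposition 3.4.** *For every finite set $\Sigma$ of finite places, the map $H^1(K,\Pi)\to\prod_{u\in\Sigma}H^1(K_u,\Pi)$ is onto.*

*Proof.* The group $H^1(Z)$ acts transitively on the fibers of $H^1(\Pi)\to H^1(V)$ [Se, I, §5.7]. Since $\operatorname{Aut}Z$ is cyclic, Lemma 3.1 gives surjectivity for $Z$. It therefore suffices to find $x\in H^1(K,V)$ with the prescribed images on $\Sigma$ and with trivial obstruction in $H^2(K,Z)$.

In characteristic $p$ this follows from Lemma 3.1(i). For a number field, Lemma 3.1(ii) reduces us to making the obstruction vanish locally.

Write $V=\bigoplus U_i$ as an orthogonal sum of simple modules. The preimages of the $U_i$ commute with each other. So the obstruction for $\sum x_i$ is the image of $\sum\partial x_i$. Take $S\supset\Sigma$ as in Lemma 3.3, with $x_{i,u}=0$ for $u\in S\setminus\Sigma$. If $Y\not\simeq\mu_p$, apply that lemma to each $U_i$.

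Suppose that $Y\simeq\mu_p$. Then $\Delta$ acts on $Z^*$ through a cyclic $p$-group. Choose $u_0\notin S$ whose Frobenius is a $p$-element of $\Delta$ mapping to a generator of that group.

Each $H^1(K_{u_0},U_i)$ contains a nonzero unramified class $z$. By local duality there is $z'$ with $z\cup z'\ne0$. By (3.1), $\partial(kz+z')$ takes every value as $k$ varies. We can thus choose $x_{i,u_0}$ so that Lemma 3.3 applies to each $U_i$ with the set $S\cup\{u_0\}$.

The resulting obstruction in $H^2(K,Z)$ vanishes away from $u_0$. By reciprocity, its component at $u_0$ is orthogonal to $H^0(K,Z^*)=H^0(K_{u_0},Z^*)$. It is therefore zero by local duality. ∎

**Theorem 3.5.** *(i) For $p$ odd, every $\mathbf Q$-representation of $\Gamma_F$ is the restriction of a $\mathbf Q$-representation of $\Gamma_K$.*

*(ii) For $p=2$, the same holds for $\rho\oplus\rho$ whenever $\rho$ factors through a quotient $\Pi\rtimes\overline T$ with $\Pi$ anisotropic.*

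*Proof.* By Krasner's lemma, every finite separable extension $E/F$ has the form $K'\otimes_KF$ for a field $K'$. Induction from $K'$ to $K$ restricts to induction from $E$ to $F$.

In (i) we may thus assume that the representation is irreducible and not induced. By Clifford's theorem, the abelian normal subgroups of its image are then cyclic. By Lemma 2.3 it factors through $\Pi\rtimes\overline T$, with $\Pi$ trivial or anisotropic.

We extend $\Gamma_F\to\Pi\rtimes\overline T$ to $\Gamma_K$, up to conjugacy, in three steps.

- The unramified character with values in $\mathbf Z/r$ extends by Lemma 3.1, applied to each primary part. Indeed $F(\mu_{\ell^k})/F$ is cyclic unless $\ell=p=2$.
- The cocycle with values in $\mathbf Z/n$ extends, since the dual module is unramified at $v$.
- The cocycle with values in $\Pi$ extends by Proposition 3.4.

In (ii), only the first step can fail, for the $2$-part $\mathbf Z/2^k$ and for $K$ a number field. Take a quadratic extension $K'/K$, split at $v$ and not contained in $K(\mu_{2^k})$. Impose the same local condition at both places above $v$.

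The obstructing classes of Lemma 3.1(ii) come from $K$, so their two local components are equal. They are also killed by $2$, because a noncyclic subgroup of $(\mathbf Z/2^k)^\times$ contains $-1$. The obstruction therefore vanishes. We carry out the three steps over $K'$ and induce to $K$. ∎

## 4. Realization over the prescribed field

We first construct a few abelian varieties, and then assemble them using the previous sections. We say that $\chi$ is *realized* if $(0,\chi)$ is the type of an abelian variety over $K$.

### 4.1. Building blocks

**4.1.1.** The type is read from the weight filtration on the Tate module. This filtration is functorial and is unchanged by finite base extension. Hence types add under products.

If $K'\otimes_KF=E$ is a field, Weil restriction from $K'$ to $K$ applies $\operatorname{Ind}_{E/F}$ to the type. We may therefore replace $(K,F)$ by $(K',E)$ when dealing with an induced character.

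Fix elliptic curves $\mathcal E_0$ and $\mathcal E_1$ over $K$, with good and multiplicative reduction at $v$ respectively. A stable lattice in a $\mathbf Q$-representation $\rho$ of $\Gamma_K$ defines twists $\rho\otimes\mathcal E_0$ and $\rho\otimes\mathcal E_1$ [MRS07]. Their types are $(0,2\rho)$ and $(\rho,0)$.

**4.1.2.** The *new part* of the Jacobian of $y^m=h(x)$ is its quotient by the images of the Jacobians of $y^{m'}=h(x)$, for the proper divisors $m'$ of $m$. It is defined over $K$. Its Tate module is the part on which $\mu_m$ acts by characters of order $m$.

As usual, inertia acts on the Tate module through its action on the special fiber of a smooth model. See [BDW23] for such computations on superelliptic curves. Let $\pi\in K$ be a uniformizer at $v$.

**Lemma 4.1.** *Every tame symplectic inertial character is realized. Every tame inertial character is the restriction of a $\mathbf Q$-representation of $\Gamma_K$.*

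*Proof.* Such a character is a sum of characters $\theta_m$. In the symplectic case $\theta_1$ and $\theta_2$ have even multiplicities, and their doubles are realized by $\mathcal E_0$ and a quadratic twist.

For $m\ge3$, the curve $y^m=\pi x(x-1)$ has good reduction over $F(\pi^{1/m})$. Inertia acts on the reduction through a surjection onto $\mu_m$. Each character of order $m$ occurs once in $H^1$, so the new part realizes $\theta_m$.

Finally, $\operatorname{Gal}(K(\mu_m,\pi^{1/m})/K)\subset\mathbf Z/m\rtimes(\mathbf Z/m)^\times$ acts on $\mathbf Q(\zeta_m)$, with inertial character $\theta_m$. ∎

**Lemma 4.2.** *Let $f\in K[x]$ be monic of degree $p$, with distinct roots $z_i$ for $i\in\mathbf F_p$. Put $\delta=z_1-z_0$, and assume that $(z_i-z_0)/\delta$ reduces to $i$. Write $s(z_i)=z_{\omega(s)i+b(s)}$ for $s\in I_F$, and let $I_1=\ker\omega$ have index $d$.*

*Let $m\ge2$ be prime to $p$. For a suitable $c\in K^\times$, the new part $J$ of the Jacobian of $y^m=cf(x)$ has potentially good reduction, and*
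$$\chi_J|_{I_1}=\sum_{\psi\ne1}(\psi\circ b)\,\phi_m,$$
*where $\psi$ runs over the characters of $\mathbf F_p$. If $m=2$ and $d$ is odd, another choice of $c$ gives $\phi_1$ in place of $\phi_2$.*

*Proof.* Choose $\gamma$ with $\gamma^m=c\delta^p$. Put $x=z_0+\delta x_1$ and $y=\gamma y_1$. The branch points stay distinct on reduction, so the curve has potentially good reduction $y_1^m=x_1^p-x_1$.

By the classical computation of Davenport and Hasse, $H^1$ of this curve is the sum of the characters of $\mathbf F_p\times\mu_m$ which are nontrivial on both factors. An element $s\in I_1$ acts through $(b(s),\eta(s))$, where $\eta(s)$ is the reduction of $s\gamma/\gamma$.

Normalize $v$ by $v(\pi)=1$. The order of the tame character $s\mapsto\overline{sz/z}$ is the order of $v(z)$ in $\mathbf Q/\mathbf Z[1/p]$. For $z=\delta$ this character is $\omega$. Hence $j=dp\,v(\delta)$ lies in $\mathbf Z[1/p]$ and is a unit modulo $d$.

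The order of $\eta|_{I_1}$ is that of $\eta^d$, that is, the order of $(d\,v(c)+j)/m$. By the Chinese remainder theorem we can make $d\,v(c)+j$ a unit modulo $m$. If $m=2$ and $d$ is odd, we can also make it even. ∎

**Lemma 4.3.** *Let $p=2$. Let $\bar\rho\colon\Gamma_F\to\mathrm{GL}_2(\mathbf F_3)$ have cyclotomic determinant, with $\bar\rho(I_F)$ isomorphic to $\mathbf Z/4$ or $Q_8$. Then the faithful symplectic character of degree two of $\bar\rho(I_F)$ is realized.*

*Proof.* We use the well-known rationality of the twists of $X(3)$. The twist by $\bar\rho$ has genus zero and its Hodge bundle has degree one, so it is $\mathbf P^1_F$. A noncuspidal point gives an elliptic curve over $F$ with $3$-torsion $\bar\rho$. Approximating its Weierstrass coefficients in $K$ preserves this local representation.

The image of wild inertia is not contained in $\{\pm1\}$, so the reduction is potentially good. The finite monodromy group then acts faithfully on the $3$-torsion. ∎

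### 4.2. Odd residue characteristic

**Proposition 4.4.** *Let $p$ be odd, and let $\chi$ be reduced and symplectic, with $P_\chi=ZH\ne1$.*

*(i) The character $\chi$ is realized if $V=0$, if $K$ is a function field, or if $\mu_p\subset K$ and $\omega=1$.*

*(ii) In all cases, some realized character has the same kernel as $\chi$ and degree at most $2\chi(1)$.*

*Proof.* Lemmas 2.3 and 2.4 give $\chi=\sum r_m\Lambda\phi_m$.

Suppose that $d$ is even. Each $\alpha\in\Omega$ is then $I_F$-conjugate to $\bar\alpha$, so the irreducible constituents of $\Lambda$ are real-valued. They occur once in a $\mathbf Q$-representation, so they are orthogonal. Their multiplicity $r_1$ in the symplectic character $\chi$ is therefore even.

By the projection formula, $\Lambda\phi_m$ is induced from $\Lambda'\phi_m$, along the totally ramified extension defined by $H\rtimes T$. After passing to this extension, we treat the summands with $\overline P=H$ and $\Lambda=\Lambda'$.

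By the proof of Theorem 3.5, the map $\Gamma_F\to H\rtimes\overline T$ extends to $\Gamma_K$. This extends both $\Lambda$ and $\omega$. In particular $\Lambda\otimes\mathcal E_0$ realizes $2\Lambda$.

(i) It remains to realize $\Lambda\phi_m$ for $m\ge2$, and for $m=1$ when $d$ is odd. By Lemma 2.4, it is enough to compare characters on $I_1$.

Suppose that $V=0$. The subgroup $T\subset H\rtimes T$ defines an extension of $F$ of degree $p$. Choose a monic $f\in K[x]$ of degree $p$ with a root $z_0$ generating it. Let $\sigma\in P_F$ map to a generator of $H$, and put $z_i=\sigma^iz_0$.

We have $z_{i+1}-z_i=\sigma^i\delta$, and $\sigma^i\delta/\delta$ reduces to $1$ because $\sigma$ is wild. So Lemma 4.2 applies. Since $b$ vanishes on $T_0$, it realizes $\Lambda\phi_m$.

Now let $V$ be arbitrary. If $K$ is a function field, Kummer theory gives $\beta\ne0$ with $s\beta=\omega(s)\beta$ for all $s\in\Gamma_K$. Take $f=x^p-\beta^{p-1}x$ and $z_i=i\beta$, and let a generator of $Y$ act by $x\mapsto x+\beta$. If $K$ is a number field containing $\mu_p$ and $\omega=1$, take $f=x^p-1$ and $z_i=\zeta_p^i$, and let a generator of $Y$ act by $x\mapsto\zeta_px$.

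In both cases Lemma 4.2 applies with $b=0$. The group $Y$ acts on $J$ compatibly with $\Gamma_K$, and acts on the reduced curve by the translations of $x_1$. Thus $I_1$ has character $\phi_m$ on each nontrivial $Y$-eigenspace of the Tate module of $J$.

The endomorphism $\sum_{y\in Y}y\otimes y$ of $\Lambda\otimes J$ is defined over $K$. Its image has Tate module $(\Lambda\otimes V_\ell J)^Y$, whose character on $I_1$ is $\Lambda\phi_m$.

(ii) We may assume $V\ne0$, and treat each $\Lambda\phi_m$ separately, using (2.2). For $m=1$, take $2\Lambda$. For $m=2$ and $d$ odd, take a ramified quadratic twist of $2\Lambda$.

Let $m=2$ and let $d$ be even. Suppose that $[T_0:T_c]/d$ is odd. The unique involution $s$ of $T_0/T_c$ then satisfies $\omega(s)=-1$ and commutes with $T$. Its eigenspaces in $V$ are stable and isotropic, which is impossible. Hence $T_c\subset T_0^{2d}$, and $2\Lambda$ has the required kernel.

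For $m\ge3$, take $2\Lambda+\theta_{dm}$, which is realized by Lemma 4.1. Its kernel is $T_c\cap T_0^{dm}$. Since $\varphi(m)\ge2$ and $d\le\Lambda(1)$, its degree is at most
$$2\Lambda(1)+d\varphi(m)\le2\Lambda(1)\varphi(m).\qquad∎$$

*Proof of Theorems 1.2 and 1.3 for $p$ odd.* By Theorem 3.5, $\tau$ comes from a $\mathbf Q$-representation $\rho$ of $\Gamma_K$. Then $\rho\otimes\mathcal E_1$ has type $(\tau,0)$.

Decompose $\chi$ by Lemma 2.1. Lemma 4.1 and Proposition 4.4(ii) give a realized character with the kernel of $\chi$ and degree at most $4a$. Adding copies of $\mathcal E_0$ proves Theorem 1.2.

For Theorem 1.3, note that the group $P_{\chi'}$ of each reduced piece is an equivariant subquotient of $P_\chi$. If its space $V$ is nonzero, then $P_{\chi'}$ is nonabelian, $V$ has no stable line, and $\chi'(1)\ge p(p-1)$. So $V=0$ in cases (b) and (c). In case (d) we have $\omega=1$. Proposition 4.4(i) thus applies to every wild piece in cases (a)–(d). ∎

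### 4.3. Residue characteristic two

**Proposition 4.5.** *Let $p=2$. For every inertial character $\chi$, there is a $\mathbf Q$-representation of $\Gamma_K$, of degree at most $4\chi(1)$, whose kernel on $I_F$ is $\ker\chi$.*

*Proof.* By Lemmas 2.1 and 4.1, we may assume that $\chi$ is reduced and wild. Each $\alpha\in\Omega$ has a unique extension to $\overline P\rtimes T_0$ whose determinant is trivial on $T_0$ [Is, 8.16]. It is trivial on $T_c$, which acts by scalars of odd order and determinant one.

By uniqueness, the sum $\Lambda_0$ of these extensions is rational-valued. Lemma 2.4 gives $\chi=\Lambda_0\nu$, with $\nu$ a tame inertial character.

Take $\Lambda$ as in Lemma 2.3(ii). Theorem 3.5(ii), applied to $\Lambda'$ and followed by induction, extends $2\Lambda$ to $\Gamma_K$. Lemma 4.1 extends $\nu$. The product $2\Lambda\nu$ has degree at most $4\chi(1)$, and it has the kernel of $\chi$ by (2.2). ∎

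*Proof of Theorems 1.2 and 1.3 for $p=2$.* Apply Proposition 4.5 to $\tau$ and to $\chi$, and twist $\mathcal E_1$ and $\mathcal E_0$ respectively. Adding copies of these two curves gives Theorem 1.2.

For Theorem 1.3, apply Lemma 2.1 to both $\tau$ and $\chi$. The hypotheses (e) and (f) pass to the pieces. In case (f), this holds because the stabilizers in that lemma are preimages of subgroups of $G$. By Lemma 4.1, only wild pieces need to be considered.

(e) The group $\overline P$ is cyclic. Let $\Lambda'$ be the sign character of its subgroup of order two, extended trivially to $T$, and let $\Lambda$ be the induced representation. By Lemma 2.4, each piece is a sum of characters $\Lambda\phi_m$, induced from $\Lambda'\phi_m$. Quadratic characters extend to the global Galois group, so Lemma 4.1 settles the toric part.

For the abelian part with $m\ge3$, the case $V=0$ in the proof of Proposition 4.4 applies unchanged. If $m=1$ and $|\overline P|=2$, the multiplicity is even, and we use a quadratic twist of $\mathcal E_0$.

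If $m=1$ and $|\overline P|\ge4$, then $\Lambda$ is induced from the faithful symplectic character of degree two of $\mathbf Z/4$, along the extension defined by $\mathbf Z/4\rtimes T$. Embed
$$\mathbf Z/4\subset\mathbf F_9^\times\subset\mathbf F_9^\times\rtimes\operatorname{Gal}(\mathbf F_9/\mathbf F_3)\subset\mathrm{GL}_2(\mathbf F_3).$$
Both cosets of $\mathbf F_9^\times$ contain elements of both determinants. So we can send $T_0$ to $1$, and Frobenius to an element with the required action and determinant. Lemma 4.3 now applies.

(f) The group of a reduced piece is a $2$-group whose normal abelian subgroups are cyclic. It is thus cyclic, dihedral, semidihedral or quaternion [Go, Theorem 5.4.10]. Let $\Lambda_0$ be the sum of its faithful irreducible characters.

Every rational-valued character on which the central involution acts by $-1$ is a multiple of $\Lambda_0$. Comparing degrees gives the following table.

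| Group | Induced from a sign character | Induced from a symplectic character of degree two |
|---|---|---|
| order $2$ | $\Lambda_0$ | $2\Lambda_0$ |
| cyclic of order $\ge4$ | $\Lambda_0$, from $\mathbf Z/2$ | $\Lambda_0$, from $\mathbf Z/4$ |
| dihedral | $\Lambda_0$, from $(\mathbf Z/2)^2$ | $2\Lambda_0$, from $\mathbf Z/4$ |
| semidihedral | $\Lambda_0$, from $(\mathbf Z/2)^2$ | $\Lambda_0$, from $Q_8$ |
| quaternion | $2\Lambda_0$, from $\mathbf Z/2$ | $\Lambda_0$, from $Q_8$ |

The factors $2$ cause no loss. In the first and third rows the constituents are orthogonal, so they have even multiplicity in a piece of $\chi$. In the last row they are symplectic, so they have even multiplicity in a piece of $\tau$.

Sign characters are handled by quadratic twists. For $\mathbf Z/4$ and $Q_8$, use their inclusions in $\mathrm{SL}_2(\mathbf F_3)$ and Lemma 4.3. The determinant is cyclotomic because $\mu_3\subset F$. ∎

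### 4.4. Consequences and examples

**4.4.1.** *Proof of Corollary 1.4.* One direction is the theorem of Silverberg and Zarhin. For the other, compose $\Gamma_F\to G$ with the two projections of an embedding in $\mathrm{GL}_t(\mathbf Z)\times\mathrm{Sp}_{2a}(\mathbf Q_\ell)$. This gives an admissible pair with group $G$.

If the residue field is $\mathbf F_p$, then $G=P\rtimes\mathbf Z/n$ with $n\mid p-1$, so $G$ is supersolvable. We conclude by Theorem 1.3(a) or (c). ∎

*Proof of Corollary 1.5.* Write $G=\mathbf Z/p^k\rtimes\mathbf Z/n$. Since $\mathrm{GL}_t\subset\mathrm{Sp}_{2t}$, it has a faithful rational-valued symplectic character $\chi$ of degree $2(t+a)$.

Choose a surjection $T_0\to\mathbf Z/n$. Since $\mu_{p-1}\subset F$, the resulting action on $\mathbf Z/p^k$ extends to a character $\omega\colon T\to\mu_{p-1}\subset\mathbf Z_p^\times$. The local Euler characteristic formula gives
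$$\dim H^1(F,\mathbf Q_p(\omega))-\dim H^1(T,\mathbf Q_p(\omega))=[F:\mathbf Q_p]>0.$$
So there is a nonzero continuous equivariant homomorphism $P_F\to\mathbf Q_p(\omega)$, and its image is a lattice. We obtain a surjection $I_F\to G$ whose kernel is normal in $\Gamma_F$.

Cyclic subgroups of $G$ of the same order are conjugate. Hence every automorphism of $G$ fixes $\chi$, and $(0,\chi)$ is admissible. We conclude by Theorem 1.3(c) or (e). ∎

**Example 4.6.** For the curve $y^4=x^5-5$ at $p=5$, the proof of Lemma 4.2 gives $v(\delta)=9/20$ and $v(\gamma)=9/16$. The new part of its Jacobian is an abelian fourfold over $\mathbf Q$ with finite monodromy group $\mathbf Z/5\rtimes\mathbf Z/16$.

**Example 4.7.** The hypothesis $\mu_3\subset F$ in (f) cannot be dropped. Dedekind's quaternion field $\mathbf Q\big(\sqrt{(2+\sqrt2)(3+\sqrt3)}\big)$ is totally ramified at $2$. It gives an admissible pair of ranks $(0,1)$ over $\mathbf Q_2$, with group $Q_8$.

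On the $3$-torsion of an elliptic curve of this type, some Frobenius lift would centralize $Q_8$. It would then be a scalar, of determinant $1$. But the Weil pairing forces its determinant to be $-1$.

**4.4.2.** For $p$ odd and $K$ a number field, the proof loses dimension only on the characters $\Lambda'\phi_m$ for which $H$ is a nonabelian anisotropic group. Realizing the symplectic ones among them over every number field would show that every admissible pair is a type over $K$. We have not been able to do so beyond the case $\mu_p\subset K$, $\omega=1$.
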